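\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\title{Perturbed GUE Minor Process\\ by Direct Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Ferrari and Frings showed that the eigenvalues of the minors of a Hermitian Brownian motion with diagonal drift form, at a fixed time, a determinantal point process with an explicit kernel. We give a short, self-contained proof. It integrates out the levels one after another with the fundamental theorem of calculus and ends with an identity between finite matrices. All drifts are treated at once, and no form of the Eynard-Mehta theorem is needed. As a complement, we deduce the fixed-time law of Warren's process with drifts from the driftless case by a change of frame.
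\end{abstract}

\section{Introduction}
This paper gives an elementary proof of the main theorem of Ferrari and Frings~\cite[Theorem~1]{FF14}. That theorem identifies the correlation functions of a measure, coming from random matrices, on the Gelfand-Tsetlin cone
\begin{equation}
\GT_N=\{(\lambda_k^n)_{1\le k\le n\le N}:\ \lambda_k^{n+1}\le\lambda_k^n\le\lambda_{k+1}^{n+1}\text{ for }1\le k\le n<N\}.
\end{equation}
We call $\lambda\in\GT_N$ a pattern and $\lambda^n=(\lambda^n_1,\dotsc,\lambda^n_n)$ its $n$th level.

Baryshnikov~\cite{Bar01} found the law of the pattern formed by the eigenvalues of the minors of a GUE matrix. Johansson and Nordenstam~\cite{JN06} obtained its correlation kernel as a limit from a discrete model. Other unitarily invariant ensembles are treated in~\cite{Def10,FN11,Met13}. The kernel in the presence of a diagonal drift was computed in~\cite{FF14} and, independently, by Adler, van Moerbeke and Wang~\cite{AvMW13}. Both proofs rest on Lemma~3.4 of~\cite{BFPS07}, a version of the Eynard-Mehta theorem~\cite{EM98,BR05} in which the number of particles grows with the level.

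\subsubsection*{Matrix diffusions}
Let $\mu_1,\dotsc,\mu_N$ be arbitrary real numbers and $M=\diag(\mu_1,\dotsc,\mu_N)$. Let $H(t)$ be the Brownian motion on $N\times N$ Hermitian matrices with drift $M$ and $H(0)=0$. Its law at time $t>0$ is
\begin{equation}\label{eq:H}
\const\times\exp\Bigl(-\frac{\Tr(H-tM)^2}{2t}\Bigr)\dx H,
\end{equation}
where $\dx H$ is Lebesgue measure. Write $\lambda_1^n\le\dotsb\le\lambda_n^n$ for the eigenvalues of the upper left $n\times n$ block $H^n$ of $H(t)$. The pairs $(\lambda_k^n,n)$ form a point process on $\R\times\{1,\dotsc,N\}$. Its correlation functions $\varrho_t^m$ are taken with respect to Lebesgue measure on each level.

\begin{thm}[Ferrari and Frings]\label{thm:1}
For all $t>0$ and $m\ge1$,
\begin{equation}\label{eq:rho}
\varrho_t^m((x_1,n_1),\dotsc,(x_m,n_m))=\det[K_t((x_i,n_i),(x_j,n_j))]_{1\le i,j\le m},
\end{equation}
where
\begin{equation}\label{eq:K}
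K_t((x,n),(x',n'))=-\phi^{(n,n')}(x,x')+\sum_{k=1}^{n'}\Psi_{n-k}^{n,t}(x)\Phi_{n'-k}^{n',t}(x')
\end{equation}
and
\begin{align}
\phi^{(n,n')}(x,x')&=\one_{[n<n']}\,\frac{(-1)^{n'-n}}{2\pi\I}\int_{\I\R+\mu_-}\dx z\,\frac{\e^{z(x'-x)}}{(z-\mu_{n+1})\dotsb(z-\mu_{n'})},\label{eq:phi}\\
\Psi_{n-k}^{n,t}(x)&=\frac{(-1)^{n-k}}{2\pi\I}\int_{\I\R+\mu_-}\dx z\,\e^{tz^2/2-xz}\,\frac{(z-\mu_1)\dotsb(z-\mu_n)}{(z-\mu_1)\dotsb(z-\mu_k)},\label{eq:Psi}\\
\Phi_{n-k}^{n,t}(x)&=\frac{(-1)^{n-k}}{2\pi\I}\oint\dx w\,\e^{-tw^2/2+xw}\,\frac{(w-\mu_1)\dotsb(w-\mu_{k-1})}{(w-\mu_1)\dotsb(w-\mu_n)}.\label{eq:Phi}
\end{align}
Here $\mu_-<\min_j\mu_j$, and the $w$-contour winds once counterclockwise around $\mu_1,\dotsc,\mu_N$. For adjacent levels, \eqref{eq:phi} is to be read as
\begin{equation}\label{eq:phin}
\phi^{(n-1,n)}(x,x')=\phi_n(x,x'):=\e^{\mu_n(x'-x)}\one_{[x>x']}.
\end{equation}
\end{thm}

The proof in~\cite{FF14} derives the joint density with the Harish-Chandra-Itzykson-Zuber formula and rewrites it as a product of $N+1$ determinants with virtual variables. To apply the lemma of~\cite{BFPS07}, it then identifies a space of functions and a biorthogonal basis on every level. This is done for $\mu_1<\dotsb<\mu_N$, where the convolutions involved converge, and is followed by an analytic continuation.

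Our proof, in Section~\ref{sec:2}, uses instead that for given $\lambda^{n+1}$ the level $\lambda^n$ ranges over a bounded box. A determinant can be integrated over a box column by column, and the result is a determinant of primitives. The point is that this works for \emph{any measure} on the level and for \emph{any choice of primitives}. The first freedom lets us put atoms at the $m$ given points, so that the total mass generates $\varrho^m_t$. The second lets us take as primitives the functions~\eqref{eq:Phi} themselves, plus one term $\phi$ for each atom. As a result there are no virtual variables, no Fredholm determinants and no Gram matrix to invert. Biorthogonality is needed only on the top level, where it is an integration by parts against a Gaussian. The order and the multiplicities of the drifts play no role.

The separate tools are known. The joint density is Proposition~2.3 of~\cite{FF14}. We rederive it by the usual bordering argument~\cite{FN11}; see also~\cite{AvMW13} and~\cite[Section~2]{PX26}, where the step from one level to the next is likewise made without a unitary integral. Integrating a determinant over an interlacing box with Lebesgue measure is classical, see~\cite[Section~3]{War07} and~\cite{Ols13}. Extracting correlation functions by means of atoms and of $\det(1+AB)=\det(1+BA)$ is the method of Tracy and Widom~\cite{TW98}, and the operator form of this identity underlies the proofs of the Eynard-Mehta theorem in~\cite{TW98,Joh03}. Our contribution is to combine these tools through the choice of primitives~\eqref{eq:F}, which leads from the density straight to the kernel~\eqref{eq:K}.

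\subsubsection*{Warren's process with drifts}
Consider Brownian particles $B_k^n$, $1\le k\le n\le N$, all started at $0$, where $B_k^n$ has drift $\mu_n$ and is kept between $B_{k-1}^{n-1}$ and $B_k^{n-1}$ by reflection. The following is Theorem~2 of~\cite{FF14}.

\begin{thm}[Ferrari and Frings]\label{thm:2}
For each $t>0$, the pattern $(B_k^n(t))$ has the same law as $(\lambda_k^n)$. In particular, its correlation functions are~\eqref{eq:rho}.
\end{thm}

In~\cite{FF14} this is obtained from the scaling limit of a discrete particle system, which is also the subject of Theorem~3 there and which we do not discuss. For an approach by intertwining, see~\cite{AOW19}. In Section~\ref{sec:3} we reduce Theorem~\ref{thm:2} to Warren's result~\cite{War07} for zero drift, which we quote. That section is a complement and is not used for Theorem~\ref{thm:1}.

\section{GUE minor process with drift}\label{sec:2}

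\subsection{The measure on patterns}
Fix $t>0$. Let $\gamma(x)=\e^{-x^2/(2t)}/\sqrt{2\pi t}$ and $\Delta(u)=\prod_{i<j}(u_j-u_i)$. For a pattern $\lambda$ set
\begin{equation}\label{eq:W}
h_n=\sum_{k=1}^n\lambda_k^n-\sum_{k=1}^{n-1}\lambda_k^{n-1},\qquad W_n=\prod_{j=1}^n\e^{\mu_jh_j-t\mu_j^2/2}.
\end{equation}
We write $\lambda^n\prec\lambda^{n+1}$ if $\lambda_j^n\in(\lambda_j^{n+1},\lambda_{j+1}^{n+1}]$ for $j=1,\dotsc,n$.

\begin{prop}\label{prop:density}
The eigenvalues of $H^1,\dotsc,H^N$ have the joint density
\begin{equation}\label{eq:density}
f(\lambda)=\const\times W_N\,\Delta(\lambda^N)\prod_{j=1}^N\gamma(\lambda_j^N)\,\one_{[\lambda^1\prec\dotsb\prec\lambda^N]},
\end{equation}
with a constant independent of the drifts.
\end{prop}

\begin{proof}
Since $H_{nn}=\Tr H^n-\Tr H^{n-1}=h_n$, the density in~\eqref{eq:H} equals $\const\times W_N\prod_j\gamma(\lambda_j^N)$. So we must show that the image of $\dx H$ is $\const\times\Delta(\lambda^N)\,\dx\lambda$ on $\GT_N$.

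Fix $H^{n-1}$ with eigenvalues $a_1<\dotsb<a_{n-1}$. Let $v\in\C^{n-1}$ be the part of the last column of $H^n$ above the diagonal, written in an orthonormal eigenbasis of $H^{n-1}$, and put $s_i=|v_i|^2$. Lebesgue measure on the new entries is mapped to $\pi^{n-1}\dx s\,\dx h_n$ on $(0,\infty)^{n-1}\times\R$. The characteristic polynomials $P$ of $H^n$ and $Q$ of $H^{n-1}$ satisfy
\begin{equation}
\frac{P(z)}{Q(z)}=z-h_n-\sum_{i=1}^{n-1}\frac{s_i}{z-a_i},\qquad\text{so that}\quad s_i=-\frac{P(a_i)}{Q'(a_i)}.
\end{equation}
By partial fractions, every real monic $P$ of degree $n$ has this form for a unique $(s,h_n)\in\R^n$. All $s_i$ are positive exactly when $P(a_i)$ has sign $(-1)^{n-i}$ for each $i$, that is, when the roots of $P$ are real and strictly interlace $a$.

The bijection $\lambda^n\mapsto(s,h_n)$ is composed of three maps. The first sends the roots of $P$ to its coefficients. Its Jacobian is antisymmetric of degree $n(n-1)/2$, hence equal to $\const\times\Delta(\lambda^n)$. The second sends the coefficients to $(P(a_1),\dotsc,P(a_{n-1}),h_n)$. It is affine with determinant $\pm\Delta(a)$, because the coefficient of $z^{n-1}$ is $-h_n-\sum_ia_i$. The third divides $P(a_i)$ by $-Q'(a_i)$ and has determinant $\pm\Delta(a)^{-2}$. Hence
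\begin{equation}
\dx s\,\dx h_n=\const\times\frac{\Delta(\lambda^n)}{\Delta(\lambda^{n-1})}\,\one_{[\lambda^{n-1}\prec\lambda^n]}\,\dx\lambda^n.
\end{equation}
In particular, $H^n$ again has simple spectrum almost everywhere. The product over $n=2,\dotsc,N$ telescopes, which gives the claim.
\end{proof}

\subsection{The functions in the kernel}
For points $p=(x,n)$ and $q=(y,n')$ write $\phi(p,q)=\phi^{(n,n')}(x,y)$. With $A_n(z)=\prod_{j=1}^n(\mu_j-z)$, the functions \eqref{eq:Psi} and~\eqref{eq:Phi} become
\begin{equation}
\begin{aligned}
\Psi_k(x,n)&:=\Psi^{n,t}_{n-k}(x)=\frac1{2\pi\I}\int_{\I\R+\mu_-}\dx z\,\e^{tz^2/2-xz}\,\frac{A_n(z)}{A_k(z)},\\
\Phi_k(x,n)&:=\Phi^{n,t}_{n-k}(x)=-\frac1{2\pi\I}\oint\dx w\,\e^{-tw^2/2+xw}\,\frac{A_{k-1}(w)}{A_n(w)}.
\end{aligned}
\end{equation}
We use these formulas for all $1\le k,n\le N$. By the residue theorem,
\begin{equation}\label{eq:start}
\Phi_k(x,n)=0\quad\text{for }n<k,\qquad\Phi_k(x,k)=\e^{\mu_kx-t\mu_k^2/2}.
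\end{equation}
Thus the sum in~\eqref{eq:K} may be extended to $k=N$. Differentiation under the integral sign gives
\begin{equation}\label{eq:diff}
(\mu_{n+1}-\partial_x)\Phi_k(x,n+1)=\Phi_k(x,n),\qquad\Psi_\ell(x,N)=\prod_{j=\ell+1}^N(\mu_j+\partial_x)\,\gamma(x).
\end{equation}
To a point $p=(x,r)$ and a level $n$ we attach the measure
\begin{equation}
\sigma_{p,n}(\dx y)=\phi(p,(y,n))\,\dx y+\one_{[r=n]}\,\delta_x(\dx y).
\end{equation}

\begin{lem}\label{lem:id}
Let $p=(x,r)$ be a point and $1\le k,\ell\le N$.
\begin{itemize}
\item[(i)] For $1\le n<N$ and $a<b$, put $c=\mu_{n+1}$ and $Dg=\e^{-ca}g(a,n+1)-\e^{-cb}g(b,n+1)$. Then
\begin{equation}
D\Phi_k=\int_{(a,b]}\e^{-cy}\,\Phi_k(y,n)\,\dx y,\qquad D\phi(p,\cdot)=\int_{(a,b]}\e^{-cy}\,\sigma_{p,n}(\dx y).
\end{equation}
\item[(ii)] On the top level,
\begin{equation}
\int_\R\Psi_\ell(y,N)\,\Phi_k(y,N)\,\dx y=\delta_{k\ell},\qquad\int_\R\Psi_\ell(y,N)\,\sigma_{p,N}(\dx y)=\Psi_\ell(p).
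\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
The first formula in (i) is the integrated form of the first relation in~\eqref{eq:diff}. For the first formula in (ii), integrate by parts $N-\ell$ times using~\eqref{eq:diff}. There are no boundary terms, as $\Phi_k$ grows at most exponentially. Since $\int\gamma(y)\e^{wy}\dx y=\e^{tw^2/2}$, we get
\begin{equation}
\int_\R\gamma(y)\,\Phi_k(y,\ell)\,\dx y=-\frac1{2\pi\I}\oint\dx w\,\frac{A_{k-1}(w)}{A_\ell(w)}=\delta_{k\ell}.
\end{equation}
Indeed, the integrand is a polynomial for $k>\ell$, equals $1/(\mu_k-w)$ for $k=\ell$, and is $O(w^{-2})$ at infinity for $k<\ell$.

For $\Re z=\mu_-$ we have $\int\phi_j(x,y)\e^{-zy}\dx y=\e^{-zx}/(\mu_j-z)$. Hence, for $r<n$,
\begin{equation}\label{eq:laplace}
\int_\R(\phi_{r+1}\ast\dotsb\ast\phi_n)(x,y)\,\e^{-zy}\,\dx y=\e^{-zx}\,\frac{A_r(z)}{A_n(z)},
\end{equation}
where $\ast$ is composition of kernels and all integrals converge absolutely. Fourier inversion (or \eqref{eq:phin}, if $n=r+1$) shows that $\phi_{r+1}\ast\dotsb\ast\phi_n=\phi^{(r,n)}$. The second formula in (ii) now follows from \eqref{eq:laplace} and Fubini's theorem if $r<N$, and it is trivial if $r=N$.

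For $r<n$, the identity $\phi^{(r,n+1)}=\phi^{(r,n)}\ast\phi_{n+1}$ reads
\begin{equation}
\e^{-ca}\phi(p,(a,n+1))=\int_a^\infty\e^{-cy}\phi(p,(y,n))\,\dx y,
\end{equation}
which gives the second formula in (i). For $r=n$ both sides of that formula equal $\e^{-cx}\one_{[a<x\le b]}$, and for $r>n$ both vanish.
\end{proof}

\subsection{Correlation functions}
Fix points $p_i=(x_i,n_i)$ and numbers $\eps_i\ge0$ for $1\le i\le m$. Define
\begin{equation}\label{eq:Z}
\nu_n(\dx y)=\dx y+\sum_{i:\,n_i=n}\eps_i\,\delta_{x_i}(\dx y),\qquad Z(\eps)=\int f(\lambda)\prod_{1\le k\le n\le N}\nu_n(\dx\lambda_k^n).
\end{equation}
By interlacing, $f$ has Gaussian decay in all variables, so $Z$ is finite. It is a polynomial in $\eps$ with $Z(0)=1$. When we expand the product, the monomial $\eps_1\dotsb\eps_m$ arises from placing $m$ distinct particles at $p_1,\dotsc,p_m$, in all possible ways, and integrating $f$ over the others. This is the definition of the correlation function, so
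\begin{equation}\label{eq:coef}
\varrho_t^m(p_1,\dotsc,p_m)=\text{the coefficient of }\eps_1\dotsb\eps_m\text{ in }Z(\eps).
\end{equation}

To compute $Z$, define functions $F_1,\dotsc,F_N$ on $\R\times\{1,\dotsc,N\}$ by
\begin{equation}\label{eq:F}
F_k(q)=\Phi_k(q)+\sum_{i=1}^mF_k(p_i)\,\eps_i\,\phi(p_i,q).
\end{equation}
This is a recursion on the level of $q$, because $\phi(p_i,q)=0$ unless $p_i$ lies on a lower level than $q$. By~\eqref{eq:start}, $F_k$ vanishes below level $k$ and
\begin{equation}\label{eq:Fstart}
F_k(x,k)=\e^{\mu_kx-t\mu_k^2/2}.
\end{equation}
From the definitions of $F_k$, $\nu_n$ and $\sigma_{p,n}$ we have
\begin{equation}
F_k(y,n)\,\nu_n(\dx y)=\Phi_k(y,n)\,\dx y+\sum_{i=1}^mF_k(p_i)\,\eps_i\,\sigma_{p_i,n}(\dx y).
\end{equation}
So Lemma~\ref{lem:id} gives by linearity, in the notation used there,
\begin{align}
\int_{(a,b]}\e^{-cy}F_k(y,n)\,\nu_n(\dx y)&=\e^{-ca}F_k(a,n+1)-\e^{-cb}F_k(b,n+1),\label{eq:prim}\\
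\int_\R F_k(y,N)\,\Psi_\ell(y,N)\,\nu_N(\dx y)&=\delta_{k\ell}+\sum_{i=1}^mF_k(p_i)\,\eps_i\,\Psi_\ell(p_i).\label{eq:top}
\end{align}
The first of these identities integrates out all levels below the top.

\begin{lem}\label{lem:box}
For $1\le n\le N$ and fixed $\lambda_1^n<\dotsb<\lambda_n^n$,
\begin{equation}\label{eq:box}
\int_{\lambda^1\prec\dotsb\prec\lambda^n}W_n\prod_{1\le j\le r<n}\nu_r(\dx\lambda_j^r)=\det[F_k(\lambda_j^n,n)]_{1\le k,j\le n}.
\end{equation}
\end{lem}

\begin{proof}
For $n=1$ this is~\eqref{eq:Fstart}. Assume it for some $n<N$, and put $c=\mu_{n+1}$, $u=\lambda^{n+1}$ and $g_k(x)=\e^{-cx}F_k(x,n+1)$. We have
\begin{equation}
W_{n+1}=W_n\,\e^{-tc^2/2}\prod_{j=1}^{n+1}\e^{cu_j}\prod_{j=1}^n\e^{-c\lambda_j^n}.
\end{equation}
The variable $\lambda_j^n$ ranges over $(u_j,u_{j+1}]$ and occurs only in the $j$th column of the determinant in~\eqref{eq:box}. By~\eqref{eq:prim}, the left side of~\eqref{eq:box} for $n+1$ is therefore
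\begin{equation}
\Bigl(\prod_{j=1}^{n+1}\e^{cu_j}\Bigr)\,\e^{-tc^2/2}\det[g_k(u_j)-g_k(u_{j+1})]_{1\le k,j\le n}.
\end{equation}
By~\eqref{eq:Fstart}, $g_{n+1}$ is the constant $\e^{-tc^2/2}$. Hence the product of the last two factors is $\det[g_k(u_j)]_{1\le k,j\le n+1}$, as one sees by subtracting column $j+1$ from column $j$ for $j=1,\dotsc,n$. Multiplying column $j$ by $\e^{cu_j}$ completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
By~\eqref{eq:diff}, $\Psi_\ell(\cdot,N)$ is $\gamma$ times a polynomial of degree exactly $N-\ell$. Thus $\Delta(u)\prod_j\gamma(u_j)=\const\times\det[\Psi_\ell(u_j,N)]$. Proposition~\ref{prop:density} and Lemma~\ref{lem:box} then give, with a constant $C$ independent of $\eps$,
\begin{equation}
\begin{aligned}
Z(\eps)&=C\int_{u_1<\dotsb<u_N}\det[F_k(u_j,N)]\,\det[\Psi_\ell(u_j,N)]\prod_{j=1}^N\nu_N(\dx u_j)\\
&=C\det\Bigl[\int_\R F_k(y,N)\,\Psi_\ell(y,N)\,\nu_N(\dx y)\Bigr]_{1\le k,\ell\le N}.
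\end{aligned}
\end{equation}
The second equality is the Cauchy-Binet (Andr\'eief) formula. It holds in the presence of atoms: the integrand is symmetric and vanishes when two $u_j$ coincide, so one may integrate over $\R^N$, divide by $N!$, and expand both determinants.

Introduce the $N\times m$ matrices $\mathbf F=[F_k(p_i)]$ and $\boldsymbol\Phi=[\Phi_k(p_i)]$, the $m\times N$ matrix $\boldsymbol\Psi=[\Psi_\ell(p_i)]$, and the $m\times m$ matrices $\boldsymbol\phi=[\phi(p_i,p_j)]$ and $E=\diag(\eps_1,\dotsc,\eps_m)$. By~\eqref{eq:top},
\begin{equation}
Z(\eps)=C\det(1+\mathbf FE\boldsymbol\Psi)=C\det(1+E\boldsymbol\Psi\mathbf F),
\end{equation}
and $C=1$ because $Z(0)=1$. Evaluating~\eqref{eq:F} at the points $p_j$ gives $\mathbf F(1-E\boldsymbol\phi)=\boldsymbol\Phi$. Moreover $\det(1-E\boldsymbol\phi)=1$, since $\boldsymbol\phi$ is strictly triangular when the points are listed by level. Hence
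\begin{equation}
Z(\eps)=\det\bigl((1+E\boldsymbol\Psi\mathbf F)(1-E\boldsymbol\phi)\bigr)=\det\bigl(1+E(\boldsymbol\Psi\boldsymbol\Phi-\boldsymbol\phi)\bigr).
\end{equation}
The coefficient of $\eps_1\dotsb\eps_m$ on the right is $\det(\boldsymbol\Psi\boldsymbol\Phi-\boldsymbol\phi)=\det[K_t(p_i,p_j)]$. By~\eqref{eq:coef}, this proves Theorem~\ref{thm:1}.\qed

\section{Warren's process with drifts}\label{sec:3}
Let $b_k^n$ be independent standard Brownian motions. As in~\cite{FF14}, $B_k^n$ is the image of $s\mapsto b_k^n(s)+\mu_ns$ under the extended Skorokhod map~\cite{BKR09} for the moving interval $[B_{k-1}^{n-1},B_k^{n-1}]$, where $B_0^{n-1}=-\infty$ and $B_n^{n-1}=+\infty$. This map is deterministic, and it commutes with adding one function $s\mapsto cs$ to the path and to both barriers. Consequently, raising all drifts by $c$ adds $cs$ to every $B_k^n(s)$. We quote the following result on the driftless process.

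\begin{prop}[{Warren~\cite[Section~4]{War07}}]\label{prop:warren}
Let $\mu_1=\dotsb=\mu_N=0$. Then $(B^N(s))_{s\ge0}$ has the law of the ordered eigenvalues of $(H(s))_{s\ge0}$. Given $(B^N(s))_{s\le t}$, the pattern $B(t)$ is uniformly distributed among the patterns with top level $B^N(t)$.
\end{prop}

Let $X_N=((B^N(s))_{s\le t},B(t))$ record the path of the top level together with the final pattern. Write $\E^\mu$ for the expectation with drifts $\mu=(\mu_1,\dotsc,\mu_N)$, and $W_N^\mu(X_N)$ for the weight~\eqref{eq:W} of the pattern $B(t)$.

\begin{prop}\label{prop:tilt}
For every measurable $g\ge0$ we have $\E^\mu[g(X_N)]=\E^0[g(X_N)W_N^\mu(X_N)]$.
\end{prop}

\begin{proof}
First let $\mu=\mathbf c:=(c,\dotsc,c)$. The process is then the driftless one shifted by $cs$. By Proposition~\ref{prop:warren}, its top level is distributed as the eigenvalue path of $H$ with $M=\diag(\mathbf c)$, and the conditional law of $B(t)$ is still uniform. By the Cameron-Martin formula, this drift multiplies the law of $(H(s))_{s\le t}$ by $\exp(c\Tr H(t)-Ntc^2/2)$. That factor depends only on the top level and equals $W_N^{\mathbf c}$. This proves the claim for equal drifts, and in particular for $N=1$.

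Now let $N\ge2$ and assume the claim for $N-1$. If $\mu_N=0$, then $X_N$ is a function, not depending on $\mu$, of $X_{N-1}$ and the independent motions $b_1^N,\dotsc,b_N^N$. Since $W_N^\mu=W_{N-1}^\mu$ in this case, the claim follows.

For general $\mu$, put $c=\mu_N$ and $\mu'=\mu-\mathbf c$, and let $S$ be the map that adds $cs$ to every coordinate at time $s$. We drop the index $N$. The two cases above give
\begin{equation}
\begin{aligned}
\E^\mu[g(X)]&=\E^{\mu'}[g(SX)]=\E^0[g(SX)W^{\mu'}(X)]\\
&=\E^{\mathbf c}[g(X)W^{\mu'}(S^{-1}X)]=\E^0[g(X)W^{\mu'}(S^{-1}X)W^{\mathbf c}(X)].
\end{aligned}
\end{equation}
The map $S^{-1}$ lowers each $h_n$ by $ct$, and
\begin{equation}
\mu_n'(h_n-ct)-\tfrac t2(\mu_n')^2+ch_n-\tfrac t2c^2=\mu_nh_n-\tfrac t2\mu_n^2.
\end{equation}
So the product of the two weights is $W^\mu(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
For $\mu=0$, Propositions~\ref{prop:density} and~\ref{prop:warren} show that the top levels of $B(t)$ and $\lambda$ have the same law, and that both patterns are uniform given the top level. So their laws agree. By Propositions~\ref{prop:density} and~\ref{prop:tilt}, the drifts multiply both laws by the same weight $W_N$.
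\end{proof}

\begin{thebibliography}{99}

\bibitem{AvMW13}
M.~Adler, P.~van Moerbeke, and D.~Wang, \emph{Random matrix minor processes related to percolation theory}, Random Matrices Theory Appl. \textbf{2} (2013), 1350008; arXiv:1301.7017.

\bibitem{AOW19}
T.~Assiotis, N.~O'Connell, and J.~Warren, \emph{Interlacing diffusions}, S\'eminaire de Probabilit\'es L, Springer, 2019; arXiv:1607.07182.

\bibitem{Bar01}
Y.~Baryshnikov, \emph{GUEs and queues}, Probab. Theory Relat. Fields \textbf{119} (2001), 256--274.

\bibitem{BFPS07}
A.~Borodin, P.L. Ferrari, M.~Pr\"ahofer, and T.~Sasamoto, \emph{Fluctuation properties of the TASEP with periodic initial configuration}, J. Stat. Phys. \textbf{129} (2007), 1055--1080.

\bibitem{BR05}
A.~Borodin and E.M. Rains, \emph{Eynard-Mehta theorem, Schur process, and their Pfaffian analogs}, J. Stat. Phys. \textbf{121} (2005), 291--317.

\bibitem{BKR09}
K.~Burdzy, W.~Kang, and K.~Ramanan, \emph{The Skorokhod problem in a time-dependent interval}, Stoch. Processes Appl. \textbf{119} (2009), 428--452.

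\bibitem{Def10}
M.~Defosseux, \emph{Orbit measures, random matrix theory and interlaced determinantal processes}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{46} (2010), 209--249.

\bibitem{EM98}
B.~Eynard and M.L. Mehta, \emph{Matrices coupled in a chain. I. Eigenvalue correlations}, J. Phys. A \textbf{31} (1998), 4449--4456.

\bibitem{FF14}
P.L. Ferrari and R.~Frings, \emph{Perturbed GUE minor process and Warren's process with drifts}, J. Stat. Phys. \textbf{154} (2014), 356--377; arXiv:1212.5534.

\bibitem{FN11}
P.J. Forrester and T.~Nagao, \emph{Determinantal correlations for classical projection processes}, J. Stat. Mech. (2011), P08011.

\bibitem{Joh03}
K.~Johansson, \emph{Discrete polynuclear growth and determinantal processes}, Comm. Math. Phys. \textbf{242} (2003), 277--329.

\bibitem{JN06}
K.~Johansson and E.~Nordenstam, \emph{Eigenvalues of GUE minors}, Electron. J. Probab. \textbf{11} (2006), 1342--1371.

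\bibitem{Met13}
A.~Metcalfe, \emph{Universality properties of Gelfand-Tsetlin patterns}, Probab. Theory Relat. Fields \textbf{155} (2013), 303--346.

\bibitem{Ols13}
G.~Olshanski, \emph{Projections of orbital measures, Gelfand-Tsetlin polytopes, and splines}, J. Lie Theory \textbf{23} (2013), 1011--1022.

\bibitem{PX26}
L.~Petrov and J.~Xu, \emph{Perturbed beta corners process}, arXiv:2607.27810 (2026).

\bibitem{TW98}
C.A. Tracy and H.~Widom, \emph{Correlation functions, cluster functions, and spacing distributions for random matrices}, J. Stat. Phys. \textbf{92} (1998), 809--835.

\bibitem{War07}
J.~Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. \textbf{12} (2007), 573--590.

\end{thebibliography}

\end{document}
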